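\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\us}{\underline s}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical points of the second-order Ambrosio-Tortorelli functional]
{Failure of the Mumford-Shah limit for critical points of the second-order
Ambrosio-Tortorelli functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second-order Ambrosio-Tortorelli functionals $\Gamma$-converge to the
Mumford-Shah functional. We show that this convergence does not extend to critical
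points, in any dimension $n\ge2$. For fixed Dirichlet data, and for a residual
stiffness that vanishes fast enough, we construct smooth critical points with bounded
energy whose limit violates the Neumann condition on its discontinuity set. The limit
crack transmits a flux, which can be arbitrarily large, and part of the bulk energy
concentrates on it.

The result holds for the Hessian and for the Laplacian penalization. It persists when
a nonnegative first-order term is added, as long as the optimal profile overshoots the
value one.

\vspace{3pt}\noindent{\bf Keywords:} Ambrosio-Tortorelli approximation, higher-order
phase-field models, critical points, brittle fracture, min-max methods.

\vspace{3pt}\noindent{\it 2020 Mathematics Subject Classification:} 49J45, 35B25,
35B38, 74R10.
\end{abstract}

\maketitle

\section{Introduction}

The Mumford-Shah functional
\begin{equation}\label{MS}
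MS(u)=\int_\Omega|\nabla u|^2\,dx+\beta\,\mathcal H^{n-1}(S_u),\qquad u\in SBV(\Omega),
\end{equation}
is a basic model both in image segmentation \cite{MS} and, under Dirichlet conditions,
in brittle fracture \cite{FM}. In computations it is usually replaced by the elliptic
functionals of Ambrosio and Tortorelli \cite{AT90,AT92}, or by higher-order variants
such as
\begin{equation}\label{AT}
\begin{aligned}
\E_\e(u,v)&=\int_\Omega(v^2+\eta_\e)|\nabla u|^2\,dx+\mathcal P_\e(v),\\
\mathcal P_\e(v)&=\int_\Omega\Big(\frac{(v-1)^2}{\e}+q\,\e|\nabla v|^2
+\e^3|\Delta v|^2\Big)dx ,
\end{aligned}
\end{equation}
where $0<\eta_\e\ll\e$ is a residual stiffness. Burger, Esposito, and Zeppieri
\cite{BEZ} introduced the case $q=0$, as well as its analogue with the full Hessian,
and proved $\Gamma$-convergence to \eqref{MS} with $\beta=2\sqrt2$. The case $q=2$
corresponds to the fracture model of Borden, Hughes, Landis, and Verhoosel \cite{BHLV},
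whose $\Gamma$-limit was computed by Negri \cite{Ne}.

These results concern global minimizers. The functionals are not convex, however, and
alternating minimization is only known to produce critical points (see \cite{Bou} for
the first-order case). The difficulty of reaching global minimizers was one of the
motivations of \cite{BEZ}. It is therefore important to know whether critical points
with bounded energy converge to critical points of $MS$, as the Hutchinson-Tonegawa
theory for phase transitions \cite{HT} would suggest. At the very least the limit
should solve
\begin{equation}\label{neumann}
\Delta u=0\quad\text{in }\Omega\setminus S_u,\qquad\partial_\nu u=0\quad\text{on }S_u .
\end{equation}
In mechanical terms the second condition says that the crack is traction free. It
involves neither the constant $\beta$ nor the multiplicity with which $S_u$ may be
counted.

For the first-order functional, convergence of critical points was proved in dimension
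one by Francfort, Le, and Serfaty \cite{FLS} (see also \cite{Le}). In higher dimension
Babadjian, Millot, and Rodiac \cite{BMR} proved that the limit is stationary for inner
variations if the energies converge. In the plane, Babadjian, Rakovsky, and Rodiac
\cite{BRR} need only the convergence of the phase-field energy. Both papers leave the
Neumann condition open. We know of no previous result on the limits of critical points
of \eqref{AT}.

In this paper we show that for \eqref{AT} the answer is negative, for all $n\ge2$ and
all $0\le q<2$. Whenever $h,\kappa>0$ and the product $h\kappa$ is small, the function
\[
u(x)=\kappa\,x_n+h\sgn x_n
\]
is a limit of smooth critical points with fixed boundary data and bounded energy,
provided $\eta_\e\to0$ fast enough (see Theorem \ref{main} for the precise statement).
Its normal derivative on $S_u$ is $\kappa\neq0$. Moreover the bulk energies exceed
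$\int_\Omega|\nabla u|^2$ in the limit by $2h\kappa$, the product of the jump and the
flux.

The mechanism can be described heuristically, measuring lengths in units of $\e$ and $u$
in units of $\sqrt\e$. For $q<2$ the optimal profile oscillates around the value $1$; in
\cite{BEZ} this overshoot is used to locate edges from both sides. As is familiar for
fourth-order ordinary differential equations \cite{PT}, oscillatory tails bind parallel
layers at a fixed distance. Two bound edges enclose a channel, which stays open if $u$
has a small slope $\delta$ along it. In addition, a second-order edge is never
completely insulating: a jump $s$ drives across it a flux of order $s^{-5}$. The channel
can thus exchange flux with its surroundings at the places where the jump across one of
its walls is of order $\delta^{-1/2}$. If such places alternate between the two walls at
distance of order $\e^{-1/2}$, a macroscopic flux crosses a macroscopic jump.

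The proof is variational and does not rely on this asymptotic picture. In Section
\ref{s:profile} we find a symmetric bound state of three edges and show that it is a
strict local minimizer of the profile energy. In Section \ref{s:cell} we prove an almost
sharp lower bound on a long periodicity cell. A two-parameter min-max argument then gives
critical points under two constraints on the size of the jumps. The delicate part,
carried out in Section \ref{s:constraints}, is to show that the constraints are not
active. No maximum principle is available for $v$. We replace it by the observation
that, as the residual stiffness vanishes, $v|\nabla u|^2$ converges to a nonnegative
function. This makes $v$ subharmonic near the edges, and the identity
\[
\Delta\big(vW(u)\big)=W(u)\,\Delta v+W''(u)\,v|\nabla u|^2
\]
then yields the two estimates we need. The main theorem follows in Section
\ref{s:main}.

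The result has some limits. The threshold on $\eta_\e$ comes from a compactness argument
and is not explicit. As in \cite{FLS,BMR,BRR} there is no fidelity term. We do not claim
that our critical points are local minimizers. Finally, the construction decides nothing
for $q\ge2$ or for the first-order functional.

\section{Notation and preliminaries}

Throughout the paper $q\in[0,2)$ is fixed, and
\[
a:=\tfrac12\sqrt{2+q},\qquad b:=\tfrac12\sqrt{2-q},\qquad\tau:=\tanh(\pi a/b).
\]
The roots of $r^4-qr^2+1$ are $\pm a\pm ib$. We write $t^+=\max\{t,0\}$. Unless otherwise
stated, $c$ and $C$ are positive constants depending only on $q$.

Let $\Omega:=(0,1)^{n-1}\times(-1,1)$ and $H>0$. By a \emph{critical point of $\E_\e$ with
datum $H$} we mean a pair $u,v\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{EL}
\begin{cases}
\dv\big((v^2+\eta_\e)\nabla u\big)=0&\text{in }\Omega,\\
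\e^3\Delta^2v-q\e\Delta v+\e^{-1}(v-1)+v|\nabla u|^2=0&\text{in }\Omega,\\
u=\pm H&\text{on }\{x_n=\pm1\},\\
\partial_\nu u=0&\text{on the other faces},\\
\partial_\nu v=\partial_\nu\Delta v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
If $\partial_\nu v=0$ on $\partial\Omega$, an expansion in cosines gives
$\int|\Delta v|^2=\int|\nabla^2v|^2$, so the Laplacian and the Hessian models coincide in
this setting. The two weights which appear in \cite{BEZ} are removed by rescaling $u$ and
the energy.

We use De Giorgi's local bound in the following form (see \cite[Theorem 8.17]{GT},
combined with the Poincar\'e inequality).

\begin{proposition}\label{DG}
Let $-\dv(\gamma\nabla u)=f$ in a disc $B_r\subset\R^2$, with $K^{-1}\le\gamma\le K$. Then
\[
\operatorname*{osc}_{B_{r/2}}u\le C(K)\big(\|\nabla u\|_{L^2(B_r)}
+r^2\|f\|_{L^\infty(B_r)}\big).
\]
\end{proposition}

We also need three variants of Kato's inequality. Statements of this kind are known
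(compare \cite{BP,APR}); we include the short proofs.

\begin{proposition}\label{kato}
On an open subset of $\R^2$, let $\psi\ge0$ be continuous and let
$v\in C^1\cap W^{2,2}_{\rm loc}$.
\begin{itemize}
\item[(i)] If $\psi$ is $C^2$ and $\Delta\psi\ge F$ in $\{\psi>0\}$, with
$F\in L^1_{\rm loc}$, then $\Delta\psi\ge F\one_{\{\psi>0\}}$ as distributions.
\item[(ii)] If $\Delta\psi$ is a Radon measure, its restriction to $\{\psi=0\}$ is
nonnegative.
\item[(iii)] $\Delta|v|$ is a Radon measure whose restriction to $\{v=0,\ \nabla v=0\}$
vanishes.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on
$[1,\infty)$, and set $\beta_t(z):=\int_0^z\chi(z'/t)\,dz'$. For (i), let $t\to0$ in
$\Delta\beta_t(\psi)\ge\chi(\psi/t)F$. For (ii), mollification gives
$\Delta\beta_t(\psi)\ge\chi(\psi/t)\Delta\psi$, and in the limit
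$\Delta\psi\ge\one_{\{\psi>0\}}\Delta\psi$.

For (iii), put $\chi_t:=\chi(|\nabla v|/t)$. Near the support of $\chi_t$ the set $\{v=0\}$
is a $C^1$ curve, so
\[
\dv\big(\sgn(v)\chi_t\nabla v\big)=\sgn(v)\dv(\chi_t\nabla v)
+2\chi_t|\nabla v|\,\mathcal H^1\llcorner\{v=0\}.
\]
The first term is dominated by $C|\nabla^2v|$ and tends to $\sgn(v)\Delta v$, since
$\nabla^2v=0$ a.e.\ in $\{\nabla v=0\}$. The second one increases to a measure carried by
$\{\nabla v\ne0\}$. This measure is locally finite because the left-hand side converges to
$\Delta|v|$.
\end{proof}

\section{The profile problem}\label{s:profile}

In this section we study an even profile with edges at $y=0$ and $y=\pm d$. By symmetry we
work on a long interval $(0,Y)$. Set
\[
\mathcal V:=\{\f\in W^{2,2}(0,Y):\f'(0)=\f'(Y)=0\},\qquad
\langle\f,\psi\rangle:=\int_0^Y(\f\psi+q\f'\psi'+\f''\psi'')\,dy,
\]
let $\|\cdot\|$ be the associated norm, and put $P(V):=\|V-1\|^2$. We write $y_0:=0$,
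$y_1:=d$, and $D(y):=\operatorname{dist}(y,\{0,d\})$.

\begin{proposition}\label{profile}
For $\delta\ge0$ small and $Y$ large there exist $d,f_0,f_1>0$ and
$V\in\mathcal V\cap C^2$ with $V(0)=V(d)=V'(d)=0$ and
\begin{equation}\label{weakV}
\langle V-1,\f\rangle+\delta^2\int_0^dV\f\,dy=-f_0\f(0)-f_1\f(d)
\qquad\text{for all }\f\in\mathcal V.
\end{equation}
The numbers $d$, $P(V)$, and $A:=\int_0^dV^2dy$ are smooth functions of $\delta^2$ which
converge in $C^1$ as $Y\to\infty$. As $\delta\to0$ and $Y\to\infty$,
\[
d\to\frac{2\pi}b,\quad V''(y_i)\to1,\quad f_0\to2a\tau,\quad f_1\to2a(1+\tau),\quad
P(V)\to2a(1+2\tau).
\]
Moreover $|V'''|\le C$, $|V-1|\le Ce^{-cy}$, and $V\ge c\min\{1,D^2\}$.
\end{proposition}

\begin{proof}
Consider the solution of $V''''-qV''+V=1$ on $(-l/2,l/2)$ with $V=V'=0$ at both ends. With
$r=a+ib$, its derivative is a multiple of $\operatorname{Im}\big(\sinh(rt)/\sinh(rl/2)\big)$.
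The multiple is fixed by the condition $V''''-qV''=1$ at the ends. We find that at the
ends $V''$ equals
\[
k(l):=\frac{b\sinh al-a\sin bl}{b\sinh al+a\sin bl}.
\]
Now solve $V''''-qV''+(1+\delta^2)V=1$ on $(0,d)$ and $V''''-qV''+V=1$ on $(d,2Y-d)$, with
$V=V'=0$ at all endpoints. For $\delta=0$ the matching condition $V''(d-)=V''(d+)$ reads
$k(d)=k(2Y-2d)$. At $d_*:=2\pi/b$ we have $k=1$ and $k'\ne0$, while $k-1$ and its
derivatives decay exponentially at infinity. Hence the implicit function theorem gives a
matching $d$ close to $d_*$. Integrating by parts we obtain \eqref{weakV} with
$f_0=-V'''(0+)$ and $f_1=V'''(d-)-V'''(d+)$.

For $\delta=0$ and $Y=\infty$ the profile is given by $V(0)=0$ and
\[
V'(y)=\begin{cases}
-\dfrac{\cosh(at)\sin(bt)}{b\cosh(\pi a/b)},\quad t=y-d_*/2,&\text{if }0\le y\le d_*,\\[2mm]
b^{-1}e^{-at}\sin(bt),\quad t=y-d_*,&\text{if }y\ge d_*.
\end{cases}
\]
It is positive except at $0$ and $d_*$, where $V''=1$. Furthermore
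$V'''(d_*-)=-V'''(0+)=2a\tau$ and $V'''(d_*+)=-2a$. Testing \eqref{weakV} with $V-1$ gives
$P(V)=f_0+f_1$. The remaining assertions follow by continuity and by the exponential decay
of the outer solution.
\end{proof}

We fix $r_0\in(0,\frac14)$, depending only on $q$, so that with $I:=(2r_0,d-2r_0)$
\begin{equation}\label{r0}
V''\ge\tfrac12\ \text{ and }\ V\le\tfrac18\quad\text{in }\{D\le2r_0\},\qquad
\int_IV^2dy\ge\tfrac9{10}A .
\end{equation}
We also set $J_0:=(0,d-r_0)$ and $J_1:=(r_0,d+2)$. The next result shows that the energy of
$V$ can only be lowered by lifting one of its minima above zero, and that a large jump of
$u$ makes such a lifting costly.

\begin{proposition}\label{coercive}
Let $\delta$ be small and $Y$ large. Let $\f\in\mathcal V$ with $\|\f\|_{L^\infty}$ small,
put $v:=V+\f$, and let $m_i$ be the minimum of $v$ on $\{|y-y_i|\le r_0\}$. Then
\begin{equation}\label{coer}
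P(v)-P(V)+2\delta^2\!\int_0^dV\f\,dy\ge
c\big(\|\f\|^2+|\f(0)|+|\f(d)|\big)-C(m_0^++m_1^+).
\end{equation}
If $u\in W^{1,2}(J_i)$ has oscillation at least $s>0$ and $g\ge\int_{J_i}v^2(u')^2dy$, then
\begin{equation}\label{lift}
m_i^+\le C\Big(\frac g{s^2}\Big)^{2/3}+C\,\frac{\|\f\|\sqrt g}{s}.
\end{equation}
\end{proposition}

\begin{proof}
We denote by $o(1)$ quantities that are small with $\delta$, $1/Y$, and $\|\f\|_{L^\infty}$.

\emph{Step 1: a quadratic inequality.} We claim that
\begin{equation}\label{quad}
\|\f\|^2-f_1\f'(d)^2\ge c\|\f\|^2-C\big(\f(0)^2+\f(d)^2\big).
\end{equation}
Take first $\delta=0$ and $Y=\infty$, and minimize $\|\f\|^2$ under the conditions
$\f(0)=\f'(0)=\f(d)=0$ and $\f'(d)=1$. On $(d,\infty)$ the minimizer is
$b^{-1}e^{-at}\sin bt$, with $t=y-d$, and its energy is $-\f''(d+)=2a$. On $(0,d)$, with
$t=y-d/2$, it is the average of the multiples of $\sinh(at)\sin(bt)$ and
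$\cosh(at)\sin(bt)$ having slope $1$ at $d$. Its energy is $\f''(d-)=a(\tau^{-1}+\tau)$.
Since $\tau<1$,
\[
2a+a(\tau^{-1}+\tau)>2a(1+\tau)=f_1 .
\]
The strict inequality persists for small $\delta$ and large $Y$. This gives \eqref{quad}
when $\f(0)=\f(d)=0$. The general case follows by subtracting multiples of two bump
functions.

\emph{Step 2: proof of \eqref{coer}.} By \eqref{weakV} the left-hand side equals
$\|\f\|^2-2f_0\f(0)-2f_1\f(d)$. Let $m_i$ be attained at $y_i+z$. Then $z=o(1)$, and Taylor's
formula gives
\[
\f(y_i)\ge m_i\ge\f(y_i)+\f'(y_i)z+\tfrac{1-o(1)}2z^2-\|\f\||z|^{3/2}
\ge\f(y_i)-\tfrac12\f'(y_i)^2-o(1)\|\f\|^2 ,
\]
where we used $\|\f\||z|^{3/2}\le|z|^{1/2}(\|\f\|^2+z^2)$. In particular
$|\f(y_i)|\le|m_i|+C\|\f\|^2$. As $\f'(0)=0$, the left-hand side of \eqref{coer} is at least
\[
(1-o(1))\|\f\|^2-f_1\f'(d)^2-2f_0m_0-2f_1m_1 .
\]
We conclude by \eqref{quad}, since $\f(y_i)^2=o(1)|\f(y_i)|$ and $-m_i=|m_i|-2m_i^+$.

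\emph{Step 3: proof of \eqref{lift}.} Assume $m_i>0$ and let $\bar y$ be a minimum point.
Then $v'(\bar y)=0$, and by \eqref{r0}
\[
v(y)\ge m_i+\tfrac14|y-\bar y|^2-\|\f\||y-\bar y|^{3/2}\qquad\text{for }|y-y_i|\le r_0 .
\]
Thus $v\ge m_i+\frac18|y-\bar y|^2$ there, unless $|y-\bar y|\le64\|\f\|^2$, in which case
$v\ge m_i$. On the rest of $J_i$ we have $v\ge c$. Therefore
$s^2\le g\int_{J_i}v^{-2}dy\le Cg\big(m_i^{-3/2}+\|\f\|^2m_i^{-2}\big)$, which gives
\eqref{lift}.
\end{proof}

\section{The cell problem}\label{s:cell}

In this section and in the next one we work in the plane, with $\e=1$. The parameter
$\delta>0$ is smaller than a constant depending on $q$, and we assume
\begin{equation}\label{sizes}
\ell\ge\delta^{-4},\qquad\ell^{3/2}\le Y\le\ell^3,\qquad0<\eta\le1 .
\end{equation}
We set $L:=\delta^{-2}$ and $\lambda:=\delta^{1/90}$. The flux through the channel will be
close to $\Phi:=\delta A$.

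\subsection{Setting of the problem}
Let
\[
Q:=(0,\ell)\times(0,Y),\quad O:=(0,\ell)\times(d+1,Y),\quad B:=(0,1)\times(d+1,d+2).
\]
Let $\Gamma$ solve $-\Delta\Gamma=\one_B$ in $O$, with $\Gamma=0$ on $\{y=Y\}$ and
$\partial_\nu\Gamma=0$ on the other sides. Reflecting across the sides and using the periodic
Green function $-\frac1{2\pi}\log\big|\sin\frac{\pi(x+iy)}{2\ell}\big|$, one obtains
\begin{equation}\label{green}
\Big|\nabla\Gamma+\frac{e_y}{\ell}\Big|\le\frac{Ce^{-cy/\ell}}{1+x+y},\qquad
R:=\int_O|\nabla\Gamma|^2=\int_B\Gamma=\frac Y\ell+O(\log\ell).
\end{equation}
We define
\[
G:=\delta\ell+\Phi R,\qquad U:=G-\Phi\Gamma,\qquad E_0:=\ell P(V)+\Phi G .
\]
By \eqref{sizes} and \eqref{green},
\begin{equation}\label{U}
\int_O|\nabla U|^2e^{-cy}+\|\nabla U\|_{L^4(O)}^2\le C\delta^2 .
\end{equation}
The admissible pairs are those $(u,v)\in W^{1,2}(Q)\times W^{2,2}(Q)$ with $u=0$ on
$\{y=0\}$, $u=G$ on $\{y=Y\}$, and $\partial_\nu v=0$ on $\partial Q$. Since
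$W^{2,2}(Q)\subset C(\overline Q)$, the energy
\[
E(u,v):=\int_Q\Big((v^2+\eta)|\nabla u|^2+(v-1)^2+q|\nabla v|^2+|\nabla^2v|^2\Big)
\]
is smooth on this affine Hilbert space. With each pair we associate $\f:=v-V$, the averages
\[
w(x):=\frac{\int_IV^2u(x,y)\,dy}{\int_IV^2\,dy},\qquad
t(x):=\int_{d+1}^{d+2}u(x,y)\,dy,\qquad t_0:=\int_Bu,
\]
and the quantity
\[
T:=\|\f\|_{W^{2,2}(Q)}^2+\int_0^\ell(w'+\delta)^2dx+\int_O|\nabla(u-U)|^2 .
\]
The jumps across the edges $y_0$ and $y_1$ are measured by
\[
s_0:=w,\qquad s_1:=t_0-w,\qquad\us_i:=\min_{[0,\ell]}s_i .
\]
We expect $s_1$ to be smallest at the left end of the cell and $s_0$ at the right end.
\emph{In every statement about the index $i=0$ we therefore measure $x$ from the right end.}
With this convention both $s_i$ have slope close to $\delta$. We put
\[
N_i:=\int_0^{\ell/2}s_i^{-4}\,dx,\qquad N_-:=\delta^2\lambda^{-9}=\delta^{19/10},\qquad
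N_+:=\lambda^2,
\]
and we consider the region
\[
\mathcal R:=\big\{(u,v):\ T\le\lambda,\ \ \us_i>0\ \text{ and }\ N_-\le N_i\le N_+
\ \text{ for }i=0,1\big\}.
\]
In $\mathcal R$ we have $\|\f\|_{L^\infty}\le C\sqrt\lambda$, so that Proposition
\ref{coercive} applies on almost every vertical line.

\begin{lemma}\label{jumps}
Let $(u,v)\in\mathcal R$ and $i\in\{0,1\}$. Then
\begin{itemize}
\item[(i)] $s_i(x)\ge\delta x/2$ for $x\ge4TL$, and $\us_i$ is attained in $[0,L]$;
\item[(ii)] $\delta\us_i\le C(\lambda^9T)^{1/4}+C\lambda^3$, and $s_i\le C/\delta$ in $[0,3L]$;
\item[(iii)] $\us_i\ge cN_i^{-1/2}\ge c/\lambda$, and $s_i$ varies by at most $1$ on unit
intervals;
\item[(iv)] $|t(x)-t_0|\le C\log(2+x)\le s_1(x)/10$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality,
\begin{equation}\label{drift}
|s_i(x)-s_i(x')-\delta(x-x')|\le\sqrt{T|x-x'|},
\end{equation}
and (i) follows. By (i),
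\[
\delta^2\lambda^{-9}\le N_i\le4TL\,\us_i^{-4}+\int_0^\infty\max\{\us_i,\delta x/2\}^{-4}dx
\le4TL\,\us_i^{-4}+C\delta^{-1}\us_i^{-3}.
\]
Together with \eqref{drift} this gives (ii), and in particular $\delta\us_i\le1$. Then
\eqref{drift} shows that $s_i\le3\us_i$ on an interval of length $\us_i^2$ contained in
$[0,2L]$, which proves (iii).

The first inequality in (iv) holds for $U$ by \eqref{green}. For $u-U$ it follows from the
Poincar\'e inequality along a chain of $C\log(2+x)$ squares of dyadic sizes, and from the
trace inequality on the last one. The second inequality follows from (iii) if $x\le4L$, and
from $s_1\ge\delta x/2\ge\sqrt x$ otherwise.
\end{proof}

\subsection{The lower bound}
We compare $v^2u_x$ with a flux carried by the part of the channel where $v\ge V/2$. Let
\[
\sigma(x):=2\max_{0\le y\le d}|\f(x,y)|,\qquad
\omega(x,y):=\frac{(V^2-\sigma^2)^+\one_{(0,d)}(y)}{\int_0^d(V^2-\sigma^2)^+dy},\qquad
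\zeta(x):=\min\{x,1,\ell-x\}.
\]
The denominator is $A+O(\sigma^2)$, and $\|\sigma\|_{W^{1,2}}^2\le CT$. Setting $\omega/v=0$
where $\omega=0$, we define
\[
g(x):=\int_0^{d+2}v^2u_y^2\,dy,\qquad
p(x):=\int_0^{d+1}\Big(vu_x+\frac{\Phi\zeta\omega}v\Big)^2dy,
\]
and the \emph{excess} $X:=\int_0^\ell e\,dx$, where
\begin{multline*}
e(x):=\|\f(x,\cdot)\|^2+\int_0^Y(\f_{xx}^2+2\f_{xy}^2)\,dy+|\f(x,0)|+|\f(x,d)|\\
+g(x)+p(x)+(w'+\delta)^2+\int_{d+1}^Y|\nabla(u-U)|^2dy .
\end{multline*}
By interpolation $T\le CX$. We write $m_i(x)$ for the minima of $v(x,\cdot)$ defined in
Proposition \ref{coercive}.

\begin{proposition}\label{lower}
For every $(u,v)\in\mathcal R$,
\begin{equation}\label{lb1}
E(u,v)-E_0\ge cX-C\int_0^\ell(m_0^++m_1^+)\,dx-C\lambda^3 .
\end{equation}
For every $\theta>0$, if $\delta$ is small depending on $\theta$, then
\begin{equation}\label{lb2}
m_i^+\le\theta e+C(\theta)s_i^{-4}\qquad\text{a.e.\ in }(0,\ell).
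\end{equation}
In particular
\begin{equation}\label{lb3}
E(u,v)-E_0\ge cX-C\lambda^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the outer region.} In $O$ we have $c\le v\le C$ and
\[
v^2|\nabla u|^2=\Big|v\nabla u-\frac{\nabla U}v\Big|^2+2\nabla u\cdot\nabla U
-\frac{|\nabla U|^2}{v^2}.
\]
The equation for $\Gamma$ gives $\int_O\nabla u\cdot\nabla U=\Phi(G-t_0)$, while
$\int_O|\nabla U|^2|v-1|\le C\delta^2$ by \eqref{U}. Hence
\begin{equation}\label{outer}
\int_Ov^2|\nabla u|^2\ge c\int_O|\nabla(u-U)|^2+2\Phi(G-t_0)-\Phi^2R-C\delta^2 .
\end{equation}

\emph{Step 2: the channel.} Where $V>\sigma$ we have $V^4/v^2\le V^2-2V\f+C\f^2$. Therefore
\[
\Phi^2\int_0^d\frac{\omega^2}{v^2}\,dy\le\delta^2\Big(A-2\int_0^dV\f\,dy+C\sigma^2\Big),
\]
and expanding the square in $p$ we get
\begin{equation}\label{channel}
\int_0^{d+1}v^2u_x^2\,dy\ge p-2\Phi\zeta\int_0^d\omega u_x\,dy-\delta^2A
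+2\delta^2\int_0^dV\f\,dy-C\delta^2\sigma^2 .
\end{equation}
Let $\bar u:=\int\omega u\,dy$. If $y\in(0,d)$ and $V(y)>\sigma$, then $v\ge cV(y)$ on the
smallest interval containing $y$ and $I$. Thus $|u-w|\le C\sqrt g/V$ at such points. Moreover
$|\omega_x|\le C\sigma|\sigma'|\one_{\{V>\sigma\}}$ and $\int\omega_x\,dy=0$. It follows that
\[
|\bar u-w|\le C\sqrt g,\qquad
\Big|\bar u'-\int\omega u_x\,dy\Big|=\Big|\int\omega_x(u-w)\,dy\Big|\le C|\sigma'|\sqrt g .
\]
Integrating $\zeta\bar u'$ by parts, we obtain
\begin{equation}\label{ends}
-\int_0^\ell\zeta\int_0^d\omega u_x\,dy\,dx=w|_{x=0}-w|_{x=\ell}+O(\delta+\sqrt X+X).
\end{equation}
For $y\in I$ we have $v=V(1+O(\sigma))$ and $\Phi\omega/v^2=\delta(1+O(\sigma))$. By Jensen's
inequality and \eqref{r0}, $p\ge\frac34A(w'+\delta\zeta)^2-C\delta^2\sigma^2$. Consequently
\begin{equation}\label{pw}
\int_0^\ell p\,dx\ge\tfrac23A\int_0^\ell(w'+\delta)^2dx-C\delta^2 .
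\end{equation}

\emph{Step 3: conclusion.} We integrate \eqref{coer} and \eqref{channel} in $x$ and add
\eqref{outer}. The part of $\int g$ coming from $O$ is at most
$C\int_O|\nabla(u-U)|^2+C\delta^2$. Using \eqref{ends} and
$\delta^2A\ell+\Phi^2R=\Phi G$, we find
\begin{multline*}
E-E_0\ge\int p+c\int\big(e-p-(w'+\delta)^2\big)-2\Phi\big(s_0(0)+s_1(0)\big)\\
-C\int(m_0^++m_1^+)-C\delta(\delta+\sqrt X+X).
\end{multline*}
The minima of $s_0$ and $s_1$ lie in different halves of the cell, so
$s_0(0)+s_1(0)\le\us_0+\us_1+\int(w')^+$. Since $4\delta(w')^+\le(w'+\delta)^2$, inequality
\eqref{pw} gives
\[
2\Phi\int(w')^+\le\tfrac34\int p+C\delta^2 .
\]
The remaining quarter of $\int p$ controls $\int(w'+\delta)^2$, again by \eqref{pw}. Now
\eqref{lb1} follows from Lemma \ref{jumps}(ii) and Young's inequality.

On $J_0$ the function $u(x,\cdot)$ ranges from $0$ to $w(x)$, and on $J_1$ it takes the values
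$w(x)$ and $t(x)$. By Lemma \ref{jumps}(iv) its oscillation on $J_i$ is at least $s_i/2$. Then
\eqref{lift} and Lemma \ref{jumps}(iii) give $m_i^+\le C(g/s_i^2)^{2/3}+C\lambda e$, whence
\eqref{lb2}. Finally $\int_L^\ell s_i^{-4}\le C\delta^2$ by Lemma \ref{jumps}(i), and
\eqref{lb3} follows.
\end{proof}

\subsection{A min-max argument}
Let $\mathcal K:=\mathcal R\cap\{E\le E_0+\lambda^3\}$. This set is closed and bounded, and by
\eqref{lb3}
\begin{equation}\label{trap}
T\le CX\le C\lambda^2<\lambda\qquad\text{on }\mathcal K .
\end{equation}
A pair in $\mathcal K$ is called a \emph{constrained critical point} if
\begin{equation}\label{mult}
E'=\Lambda_0N_0'+\Lambda_1N_1',\qquad\text{where}\quad
\begin{cases}\Lambda_i\ge0&\text{if }N_i=N_+,\\
\Lambda_i\le0&\text{if }N_i=N_-,\\
\Lambda_i=0&\text{otherwise.}\end{cases}
\end{equation}
We find one by treating the faces $\{N_i=N_\pm\}$ as an exit set, in the spirit of Wa\.zewski
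and Conley \cite{Co}.

\begin{proposition}\label{minmax}
If $\eta$ is small, depending on $\delta,\ell,Y$, there exists a constrained critical point.
\end{proposition}

\begin{proof}
\emph{Step 1: a two-parameter family.} For $(z_0,z_1)\in[1,1/\delta]^2$ let $w$ be the affine
function equal to $\delta\ell-z_1$ at the left end and to $z_0$ at the right end. Take $v=V$,
and let $u=U$ in $O$, $u=U(x,d+1)$ for $d<y<d+1$, and $u=w$ for $\vartheta<y<d-\vartheta$. In
the two remaining layers interpolate linearly in $y$, with $u=0$ on $\{y=0\}$. As
$V^2\le C\vartheta^4$ in these layers, their contribution to $\int V^2|\nabla u|^2$ vanishes
with $\vartheta$. Since $|w'|\le\delta$, choosing first $\vartheta$ and then $\eta$ small gives
$E\le E_0+C\delta^2$.

For these pairs $t_0=\delta\ell$, $T\le4\delta^2$, and $s_i=z_i+\delta'x$ with
$\delta/2\le\delta'\le\delta$. Thus $N_i>2N_+$ if $z_i=1$, and $N_i\le\delta^2<N_-/2$ if
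$z_i=1/\delta$.

\emph{Step 2: compactness.} Suppose that there is no constrained critical point. We claim that
for some $\varsigma>0$
\begin{equation}\label{PS}
\|E'-\Lambda_0N_0'-\Lambda_1N_1'\|\ge2\varsigma
\end{equation}
on $\mathcal K$, for all multipliers with the signs prescribed in \eqref{mult}. Otherwise take a
sequence along which the left-hand side tends to zero. A bump function in $B$ changes $N_1$ only,
and a bump function in $(\ell/2,\ell)\times I$ changes $N_0$ only. Testing with them shows that
the multipliers are bounded. Along a subsequence $(u_k,v_k)$ converges weakly to some $(u,v)$,
while $v_k$ and $w_k$ converge uniformly. Testing with $u_k-u$ gives $u_k\to u$ strongly, because
$\eta>0$. Testing with $v_k-v$ then gives $v_k\to v$ strongly. The limit satisfies \eqref{mult},
a contradiction.

\emph{Step 3: deformation.} At a point of $\mathcal K$, subtract from $E'$ its projection on the
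cone of admissible combinations $\Lambda_0N_0'+\Lambda_1N_1'$, change sign, and normalize. After a
small perturbation by the two bump functions, \eqref{PS} gives a vector $Z$ with
\begin{equation}\label{Z}
\|Z\|\le2,\qquad E'[Z]<-\varsigma,\qquad\pm N_i'[Z]>0\ \text{ if }N_i=N_\pm .
\end{equation}
These conditions persist nearby. By \eqref{trap} and a partition of unity we obtain a bounded,
locally Lipschitz vector field $Z$ which satisfies \eqref{Z} on $\mathcal K$, satisfies
$E'[Z]\le0$ everywhere, and vanishes outside the open set
\[
\{T<\lambda,\ \us_i>0,\ N_-/2<N_i<2N_+\text{ for }i=0,1\}.
\]
We let the family of Step 1 evolve under its flow. The conditions $T<\lambda$, $\us_i>0$, and
$E\le E_0+\lambda^3$ are preserved, and the pairs corresponding to the boundary of the parameter
square do not move. By the Poincar\'e-Miranda theorem, at any time $\bar t>0$ one of the
trajectories satisfies $N_0=N_1=(N_-+N_+)/2$.

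This trajectory lies in $\mathcal K$ during the whole interval $[0,\bar t\,]$. Indeed, at its last
entrance time it would be on a face $\{N_i=N_\pm\}$, and by \eqref{Z} it would leave at once. Hence
$0\le E\le E_0+\lambda^3-\varsigma\bar t$, which is impossible for large $\bar t$.
\end{proof}

\section{Removing the constraints}\label{s:constraints}

The aim of this section is the following result.

\begin{theorem}\label{cell}
Let $\delta$ be small and assume \eqref{sizes}. There exists $\bar\eta=\bar\eta(\delta,\ell,Y)>0$
such that for $0<\eta\le\bar\eta$ the functional $E$ has a critical point with $T\le1$ and
$|E-E_0|\le1$.
\end{theorem}

We extend all functions to $x\in\R$ by even reflections. Across $\{y=0\}$ we extend $v$ and $V$
evenly and $u$ oddly. We set $\hat v:=\sqrt{v^2+\eta}$ and
$\Sigma_i:=\{|y-y_i|<2r_0\}$. For an integer $j$ we define the local excess
\[
e_j:=\delta^2+\int_{j-6}^{j+6}e\,dx .
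\]
Up to a constant, $e_j$ bounds $\int v^2|\nabla u|^2$ and the squared $W^{2,2}$ norm of $\f$ on
$\{|x-j|<6,\ |y|<d+4\}$.

\subsection{A priori estimates}
A constrained critical point solves
\begin{equation}\label{cEL}
-\dv(\hat v^2\nabla u)=f,\qquad\Delta^2v-q\Delta v+v-1+v|\nabla u|^2=0,
\end{equation}
where in $Q$, with $x$ measured from the left end,
\[
f=-2\Lambda_1\Big(\int_0^{\ell/2}s_1^{-5}\Big)\one_B
+2\Big(\Lambda_1s_1^{-5}\one_{\{x<\ell/2\}}-\Lambda_0w^{-5}\one_{\{x>\ell/2\}}\Big)
\frac{V^2\one_I(y)}{\int_IV^2}.
\]
The part of $f$ containing $\Lambda_1$ has zero integral. In $\Sigma_i$ we have $f=0$, and $(u,v)$
is smooth there by Schauder theory, because $v$ is H\"older continuous.

Test the first equation with a fixed bump function in $B$, and with bump functions of unit width
in $(0,\ell)\times I$ placed next to the minimum points of $s_0$ and $s_1$. By Lemma
\ref{jumps}(iii) this gives $|f|\le C$. Proposition \ref{DG} then yields
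\begin{equation}\label{sides}
\begin{aligned}
|u-w(x)|&\le C&&\text{for }r_0\le y\le d-r_0,\\
|u-t(x)|&\le C&&\text{for }d+r_0\le y\le d+3 .
\end{aligned}
\end{equation}
These sets contain the support of $f$ in $Q$. By the maximum principle $|u|\le M$, where $M$ depends
on $\delta,\ell,Y$ but not on $\eta$.

We first improve the bound \eqref{trap}.

\begin{lemma}\label{improve}
Every constrained critical point satisfies $X\le C\lambda^3$.
\end{lemma}

\begin{proof}
By \eqref{lb1} it suffices to show that $\int m_i^+\le\theta X+C(\theta)\lambda^3$ for a small
constant $\theta$. If $\Lambda_i<0$, then $N_i=N_-$ and this follows from \eqref{lb2}.

Let $\Lambda_i\ge0$ and $S:=\delta^{-3/4}$. Let $F(z)$ be the truncation at $\pm2S$ of $z$ if $i=0$,
and of $z-t_0$ if $i=1$. We test the first equation in \eqref{cEL} with
\[
\psi:=F(u)-F(0)-\big(F(G)-F(0)\big)(2y/Y-1)^+ .
\]
We claim that $\int_Qf\psi\le0$. Recall that $s_1\ge\delta\ell/4$ in the right half of the cell, that
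$t_0>w\ge\delta\ell/4$ in the left half, and that $\delta\ell\gg S$. We use \eqref{sides} in the two
cases.
\begin{itemize}
\item If $i=1$, then $\psi=0$ on the support of the term containing $\Lambda_0$. The other term has
zero integral. It is nonpositive in $B$ and nonnegative in $(0,\ell/2)\times I$, where all values of
$u$ are smaller than those in $B$.
\item If $i=0$, then $\psi$ is constant on the support of the term containing $\Lambda_1$. The other
term is nonpositive, and $\psi\ge0$ on its support.
\end{itemize}
This proves the claim. By \eqref{sizes} and \eqref{green} we deduce
\[
\int_Qv^2|\nabla F(u)|^2\le\frac{CS}Y\int_{Q\cap\{y>Y/2\}}|\nabla u|
\le CS\big(\delta+\sqrt{\ell/Y}\big)\le C\delta^{1/4}.
\]
Where $s_i\le S$, the oscillation of $F(u)$ on $J_i$ is at least $s_i/2$. Applying \eqref{lift} to
$F(u)$ and using H\"older's inequality, we get
\[
\int_{\{s_i\le S\}}m_i^+\le C\delta^{1/6}\Big(\int s_i^{-4}\Big)^{1/3}+C\lambda X .
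\]
Elsewhere we use \eqref{lb2} together with
$\int_{\{s_i>S\}}s_i^{-4}\le LS^{-4}+C\delta^2\le C\delta$. Since $\delta^{1/6}\le\lambda^3$, the
proof is complete.
\end{proof}

\subsection{Vanishing residual stiffness}
We now fix $\delta,\ell,Y$ and consider constrained critical points $(u_\eta,v_\eta)$ along a sequence
$\eta\to0$. Up to a subsequence $v_\eta\to v$ uniformly and weakly in $W^{2,2}$. The functions $w$ and
$t$ converge uniformly, and the numbers $t_0$, $N_i$, $e_j$ converge; we keep the same symbols for their
limits. By elliptic regularity $(u_\eta,v_\eta)\to(u,v)$ smoothly on compact subsets of
$\Sigma_i\cap\{v\ne0\}$. The bounds in terms of $e_j$, Lemma \ref{jumps}, and \eqref{sides} pass to the
limit, and by Lemma \ref{improve}
\begin{equation}\label{sumej}
\delta^2\le e_j\le C\lambda^3,\qquad\sum_{0\le j\le J}e_j\le C(\lambda^3+\delta^2J)
\quad\text{for }J\le\ell .
\end{equation}

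\begin{proposition}\label{sign}
In $\Sigma_i$ we have $v\in C^1$ and
\begin{equation}\label{mu}
\mu:=-(\Delta^2v-q\Delta v+v-1)=v|\nabla u|^2\one_{\{v>0\}}\in L^1_{\rm loc}.
\end{equation}
Moreover $\hat v_\eta^2|\nabla u_\eta|^2\to v\mu$ in $L^1_{\rm loc}(\Sigma_i)$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\delta,\ell,Y$ and on the test functions.

\emph{Step 1: an $L^1$ bound.} The equation for $u_\eta$ and the inequality
$\Delta\hat v_\eta\ge-|\Delta v_\eta|$ give
\begin{equation}\label{L1}
2\hat v_\eta|\nabla u_\eta|^2=\Delta(\hat v_\eta u_\eta^2)-u_\eta^2\Delta\hat v_\eta
\le\Delta(\hat v_\eta u_\eta^2)+M^2|\Delta v_\eta| .
\end{equation}
Hence $\hat v_\eta|\nabla u_\eta|^2$ is bounded in $L^1_{\rm loc}$, and we may assume that it converges
to a measure $\nu$. Then $\mu$ is the weak$^*$ limit of $v_\eta|\nabla u_\eta|^2$, and $|\mu|\le\nu$. By
\eqref{cEL}, $v_\eta$ is bounded in $W^{3,r}_{\rm loc}$ for all $r<2$. It therefore converges in
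$W^{2,2}_{\rm loc}$ and in $C^1_{\rm loc}$. Clearly $\mu=v|\nabla u|^2$ in $\{v\ne0\}$.

\emph{Step 2: degenerate zeros.} Let $\psi:=|v|u^2$, extended by zero to $\{v=0\}$. It is continuous,
and \eqref{L1} gives $2\nu\le\Delta\psi+M^2|\Delta v|$. In particular $\Delta\psi$ is a measure. Let
$Z_0:=\{v=0,\ \nabla v=0\}$. We apply Proposition \ref{kato}(iii) to $v$ and Proposition \ref{kato}(ii)
to $M^2|v|-\psi\ge0$, and obtain $\Delta\psi\le M^2\Delta|v|=0$ on $Z_0$. Since $\Delta v=0$ a.e.\ in
$Z_0$, we conclude that $\nu(Z_0)=0$.

\emph{Step 3: nondegenerate zeros.} The equation for $u_\eta$ also gives
\[
\dv\Big(\hat v_\eta^2\big(|\nabla u_\eta|^2{\rm Id}-2\nabla u_\eta\otimes\nabla u_\eta\big)\Big)
=2v_\eta|\nabla u_\eta|^2\nabla v_\eta .
\]
Let $\xi$ be a smooth vector field with compact support, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ in
$[-\frac12,\frac12]$. Testing with $\chi(v/r)\xi$ and letting $\eta\to0$, we get
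\[
\Big|\int\chi(v/r)\,\xi\cdot\nabla v\,d\mu\Big|
\le Cr+C\nu\big(\{r/2\le|v|\le r\}\cap\operatorname{supp}\xi\big).
\]
The right-hand side vanishes as $r\to0$. Thus $\mu$ vanishes on $\{v=0\}\setminus Z_0$.

\emph{Step 4: the negative set.} The set $\{v<0\}$ is periodic in $x$ and stays away from
$\partial\Sigma_i$. Test $\dv(v^2\nabla u)=0$ over one period with $u\,(1-\chi(v/r))\one_{\{v<0\}}$. The
term containing $\chi'$ is bounded by $C\int_{\{-r<v<0\}}|v||\nabla u|$, which vanishes as $r\to0$. Hence
$\nabla u=0$ in $\{v<0\}$, and \eqref{mu} follows.

Finally, by Step 1 the integral of $\hat v_\eta^2|\nabla u_\eta|^2$ over $\{|v|\le r\}$ is locally at
most $Cr+o(1)$. With the smooth convergence in $\{v\neq0\}$, this proves the last assertion.
\end{proof}

\subsection{Estimates near an edge}
From now on constants depend again only on $q$. We fix $i$ and $j$, and we collect some consequences of
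Proposition \ref{sign} in the rectangle $\{|x-j|\le4,\ |y-y_i|\le r_0\}$.

Let $\mu_*$ be defined as $\mu$, with $V$ in place of $v$. By \eqref{weakV}, $\mu_*$ is the sum of
$\delta^2V\one_{\{|y|<d\}}$ and of a line measure on $\{y=y_i\}$ with density $2f_0$ or $f_1$. For every
$\xi\in W^{2,2}$ with compact support in $\Sigma_i\cap\{|x-j|<6\}$,
\begin{equation}\label{mumu}
\Big|\int\xi\,d(\mu-\mu_*)\Big|\le C\sqrt{e_j}\,\|\xi\|_{W^{2,2}} .
\end{equation}
Since $\mu\ge0$, its mass is at most $C$ in a fixed neighbourhood of the rectangle. Hence
$|\nabla v|\le C$ in the rectangle, and for small discs $B_r$ contained in it
\begin{equation}\label{mass}
\mu(B_r)\le C\Big(r+\frac{\sqrt{e_j}}r\Big),\qquad
\mu\big(\{|x-j|\le1,\ |y-y_i|\le r_0\}\big)\ge c .
\end{equation}

Next, $\Delta(\Delta v-qv)=1-v-\mu\le2$. At a point where $v>0$, the mean value inequality on a disc of
radius $r$ and \eqref{r0} give $\Delta v\ge\frac12-C\sqrt{e_j}/r-Cr$. Taking for $r$ a small constant, we
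obtain
\begin{equation}\label{subh}
\Delta v\ge\tfrac14\ge v\qquad\text{in }\{v>0,\ |y-y_i|\le r_0\}.
\end{equation}
In the same set $\dv(v^2\nabla u)=0$, so that for $W$ of class $C^2$
\begin{equation}\label{identity}
\Delta\big(vW(u)\big)=W(u)\Delta v+W''(u)\mu .
\end{equation}

Finally, $|\f|\le C\sqrt{e_j}$. If $C_1$ is large, then at distance $r\in[C_1e_j^{1/4},r_0]$ from
$\{y=y_i\}$ the function $v$ is comparable to $r^2$ on discs of radius $r/2$. By Proposition \ref{DG}, the
oscillation of $u$ on the concentric discs of radius $r/4$ is at most $C\sqrt{e_j}/r^2$. Summing over dyadic
values of $r$ gives
\begin{equation}\label{thin}
|u(x,y)-u(j,y_i\pm r_0)|\le C\qquad\text{if }|x-j|\le4,\quad C_1e_j^{1/4}\le\pm(y-y_i)\le r_0 .
\end{equation}

The first estimate says that an edge with a finite jump cannot be too close to an ideal one.

\begin{lemma}\label{below}
For every $j$ we have $e_j\ge c\,s_i(j)^{-4}$.
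\end{lemma}

\begin{proof}
Write $s:=s_i(j)$, $e:=e_j$, and $\tilde u:=u-w(j)$, and translate $(j,y_i)$ to the origin. Recall that
$s\ge c/\lambda$ is large.

\emph{Step 1: a bound on $\tilde u$.} On the lines $y=\pm r_0$ we have $|\tilde u|\le2s+C(1+|x|)$, by
\eqref{sides} and Lemma \ref{jumps}(iv). Hence the bounded continuous function
$\psi_1:=v^+\big((|\tilde u|-4s)^+\big)^2$ satisfies $\psi_1\le Ce^{-cs}\cosh x$ on these lines. Where
$\psi_1>0$, \eqref{subh} and \eqref{identity} give $\Delta\psi_1\ge\psi_1$. By the maximum principle the same
bound holds in the whole strip. Therefore $\psi:=v^+\tilde u^2$ satisfies
\[
\psi\le Cs^2v^++Cs^{-10}\qquad\text{for }|x|\le2,\ |y|\le r_0 .
\]

\emph{Step 2: the mass close to the edge.} By \eqref{subh}, \eqref{identity}, and Proposition \ref{kato}(i),
$\Delta\psi\ge2\mu$; here we use that $\mu=0$ a.e.\ in $\{\psi=0\}$. Let $\sqrt e\le r\le r_0/2$. Since
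$|v|\le Cy^2+|\f(x,0)|+C|y|\,\|\f(x,\cdot)\|$, the definition of the excess gives
\[
\int_{\{|x|<2,\,|y|<2r\}}|v|\le C(r^3+re+r^2\sqrt e)\le Cr^3 .
\]
Testing $\Delta\psi\ge2\mu$ with a cut-off function of this rectangle, we find
\[
\mu(\{|x|\le1,\ |y|\le r\})\le C(s^2r+s^{-10}/r).
\]

\emph{Step 3: the remaining mass.} Let $\xi$ be a cut-off function equal to $1$ on
$\{|x|\le1,\ |y|\le r_0\}$. By \eqref{mumu} and the definition of the excess,
\[
\int\xi V\,d\mu=\int\xi v\,d\mu-\int\xi\f\,d(\mu-\mu_*)-\int\xi\f\,d\mu_*\le Ce .
\]
Thus $\mu(\{|x|\le1,\ r\le|y|\le r_0\})\le Ce/r^2$. With Step 2 and \eqref{mass} we arrive at
\[
c\le s^2r+s^{-10}/r+e/r^2\qquad\text{for }\sqrt e\le r\le r_0/2 .
\]
If $e\le\theta^3s^{-4}$ with $\theta<1$, the choice $r=\theta s^{-2}$ gives $c\le2\theta+s^{-8}/\theta$. This is
false if $\theta$ is a small constant and $\delta$ is small.
\end{proof}

The second estimate bounds $v$ on the set where $u$ takes intermediate values. Put $z:=u/\us_0$ if $i=0$, and
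$z:=(t_0-u)/\us_1$ if $i=1$. Let $0\le j\le2L+1$. By \eqref{sides}, \eqref{thin}, and Lemma
\ref{jumps}(iii)-(iv), in the two regions appearing in \eqref{thin} we have
\begin{equation}\label{zsides}
z\ge\tfrac9{10}\ \text{ on the side where }0<y<d,\qquad z\le\tfrac1{10}\ \text{ on the other side.}
\end{equation}

\begin{lemma}\label{above}
Let $0\le j\le2L+1$. At every point of $\{|x-j|\le1,\ |y-y_i|\le r_0\}$ where $v>0$ and
$\frac25\le z\le\frac35$, we have
\[
v\le C\,\us_i^{-2}\,e_j^{1/6}\,|\log\delta| .
\]
\end{lemma}

\begin{proof}
Write $s:=\us_i\le1/\delta$ and $e:=e_j$, and consider the continuous function
\[
\psi:=s^2\,v^+\big((z-\tfrac15)(\tfrac45-z)\big)^+ .
\]

\emph{Step 1: an integral bound.} For $|x-j|\le4$, \eqref{zsides} shows that $\psi$ is supported in
$\{|y-y_i|\le C_1e^{1/4}\}$, where $v\le C\sqrt e$. By \eqref{subh}, \eqref{identity}, and Proposition
\ref{kato}(i),
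\begin{equation}\label{yukawa}
\Delta\psi\ge c\,e^{-1/2}\psi-2\mu .
\end{equation}
Let $\Psi_k$ be the integral of $\psi$ over $\{|x-j|<2+k/100,\ |y-y_i|<r_0\}$, for $0\le k\le200$. Testing
\eqref{yukawa} with cut-off functions of $x$ gives $\Psi_k\le C\sqrt e\,(1+\Psi_{k+1})$. Since
$\Psi_{200}\le C\delta^{-2}$ and $\sqrt e\le C\delta^{1/60}$, iteration yields $\Psi_0\le C\sqrt e$.

\emph{Step 2: the pointwise bound.} Fix a point as in the statement, and denote by $\bar v$ and $\bar z$ the
values of $v$ and $z$ there. All discs and circles below are centred at this point. We have
$\bar v\le C\sqrt e$, and we may assume $\bar v\ge\delta^4$, since otherwise the estimate follows from
$e\ge\delta^2$. Put $r:=e^{1/6}$, so that $\mu(B_r)\le Ce^{1/6}$ by \eqref{mass}. As $|\nabla v|\le C$, we have
$v\ge\bar v/2$ in $B_\varrho$, where $\varrho:=c\bar v<r/2$.

By the maximum principle for $u$, every circle of radius in $(\varrho/2,\varrho)$ meets $\{z=\bar z\}$. If each
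of them also meets $\{|z-\bar z|\ge\frac1{10}\}$, integration in polar coordinates gives
$\mu(B_\varrho)\ge c\bar vs^2$, and we are done.

Otherwise $\psi\ge c\bar vs^2$ on one of these circles. By Step 1 there is a circle of radius in $(r/2,r)$ on
which the mean of $\psi$ is at most $C\sqrt e/r^2=Ce^{1/6}$. Since $\Delta\psi\ge-2\mu$, the mean on the smaller
circle exceeds the mean on the larger one by at most $C\mu(B_r)\log(2r/\varrho)$. Hence
$\bar vs^2\le Ce^{1/6}|\log\delta|$.
\end{proof}

\subsection{Proof of Theorem \ref{cell}}
By Propositions \ref{lower} and \ref{minmax}, it suffices to show that for small $\eta$ every constrained
critical point satisfies $N_-<N_i<N_+$ for $i=0,1$. If not, there is a sequence $\eta\to0$ of constrained
critical points lying on one and the same face, and the previous two subsections apply to it.

\emph{Case 1: $N_i=N_+$.} By Lemmas \ref{jumps}(i) and \ref{improve}, $s_i\ge\delta x/2$ for
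$x\ge J:=C\lambda^3L$. Lemma \ref{below} and \eqref{sumej} then give
\[
\lambda^2=N_i\le C\sum_{0\le j\le J}e_j+C\delta^{-4}J^{-3}\le C\lambda^3+C\delta^{19/10},
\]
which is false for small $\delta$.

\emph{Case 2: $N_i=N_-$.} In this case $\Lambda_i\le0$. We show that a flux of order $\delta$ crosses the edge
$y_i$. For the moment we work with $\eta>0$ and omit it from the notation. Let $\xi(x)$ be equal to $1$ in
$[0,L]$, to $0$ for $x\ge2L$, and affine in between. For $x\le2L$ define $\Theta$ in $Q$ by
\[
\Theta:=\begin{cases}
1&\text{if }r_0\le y\le d-r_0,\\
0&\text{if }y\ge d+r_0,\\
\min\{1,(5z-2)^+\}&\text{if }|y-y_i|<r_0,\\
\min\{1,u^+\}&\text{if }i=1\text{ and }y<r_0,\\
\min\{1,(\delta^{-2}-u)^+\}&\text{if }i=0\text{ and }|y-d|<r_0 .
\end{cases}
\]
By \eqref{sides} and Lemma \ref{jumps} the pieces match, and $\Theta=0$ on $\{y=0\}$. For the last piece note
that $w\le C/\delta$ and $t\ge\delta\ell/8\ge\delta^{-3}/8$ in the range considered.

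We test the first equation in \eqref{cEL} with $(-1)^{i+1}\xi\Theta$. The term containing $f$ is nonpositive,
because $\Lambda_i\le0$. The gradient of $\Theta$ at the other edge gives a nonnegative contribution. In the term
containing $\xi'$ we write $v^2u_x=v(vu_x+\Phi\omega/v)-\Phi\omega$, with $u_x$ taken in the original
orientation. For both values of $i$ this term is then at least
\[
\frac\Phi L\int_L^{2L}\!\!\int_I\omega\,dy\,dx-C\sqrt{X/L}-o(1)\ge c\delta-o(1)\qquad\text{as }\eta\to0 .
\]
Consequently
\[
\frac5{\us_i}\int_{\{0<x<2L,\ |y-y_i|<r_0,\ 2/5<z<3/5\}}\hat v^2|\nabla u|^2\ge c\delta-o(1).
\]
We let $\eta\to0$ by means of Proposition \ref{sign}. Then we use Lemma \ref{above}, the bound on the mass of
$\mu$, H\"older's inequality, and \eqref{sumej}:
\[
c\,\delta\,\us_i\le\us_i^{-2}|\log\delta|\sum_{0\le j\le2L+1}e_j^{1/6}
\le C\,\us_i^{-2}L^{5/6}|\log\delta| .
\]
Thus $\us_i^3\le C\delta^{-8/3}|\log\delta|$. On the other hand, Lemma \ref{jumps}(iii) gives
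$\us_i^3\ge cN_-^{-3/2}=c\,\delta^{-57/20}$. Since $57/20>8/3$, this is a contradiction for small $\delta$.
\qed

\section{Convergence of critical points}\label{s:main}

We now return to the functionals \eqref{AT} on $\Omega=(0,1)^{n-1}\times(-1,1)$ and prove the main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $0\le q<2$. There exists $\gamma_0=\gamma_0(q)>0$ with the following property. Let $h,\kappa>0$
satisfy $h\kappa<\gamma_0$, and set
\[
u(x):=\kappa\,x_n+h\sgn x_n .
\]
Then for every small $\e>0$ there is $\bar\eta_\e>0$ such that, for any choice of $\eta_\e\in(0,\bar\eta_\e]$,
the functional $\E_\e$ has a critical point $(u_\e,v_\e)$ with datum $H=h+\kappa$, and as $\e\to0$
\begin{itemize}
\item[(i)] $(u_\e,v_\e)\to(u,1)$ in $L^2(\Omega)\times L^2(\Omega)$;
\item[(ii)] $\displaystyle\int_\Omega(v_\e^2+\eta_\e)|\nabla u_\e|^2dx\to
\int_\Omega|\nabla u|^2dx+2h\kappa\,\mathcal H^{n-1}(S_u)$;
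\item[(iii)] $\mathcal P_\e(v_\e)\to2\sqrt{2+q}\,\big(1+2\tau+O(h\kappa)\big)\,\mathcal H^{n-1}(S_u)$.
\end{itemize}
In particular the energies $\E_\e(u_\e,v_\e)$ are bounded, while $u$ violates the Neumann condition in
\eqref{neumann} and is not a critical point of the Mumford-Shah functional.
\end{theorem}

\begin{proof}
It is enough to treat $n=2$, since the solutions may be taken independent of $x_2,\dots,x_{n-1}$.

\emph{Step 1: choice of the parameters.} Let $A_\infty(\delta)$ be the limit of $A$ as $Y\to\infty$. By
Proposition \ref{profile}, $\delta A_\infty(\delta)$ is strictly increasing for small $\delta$. If $\gamma_0$ is
small, there is $\delta_*$ in the interior of the range covered by Theorem \ref{cell} such that
$\delta_*^2A_\infty(\delta_*)=h\kappa$. Put
\[
Y:=\frac1\e,\qquad k_\e:=\Big\lfloor\frac{\delta_*}{h\sqrt\e}\Big\rfloor,\qquad\ell:=\frac1{\e k_\e}.
\]
Then $\sqrt\e\,\ell\to h/\delta_*$, and \eqref{sizes} holds for $\delta$ near $\delta_*$ and $\e$ small. By
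\eqref{green},
\[
\sqrt\e\,G=\sqrt\e\,(\delta\ell+\delta AR)\longrightarrow
\frac{h\delta}{\delta_*}+\frac{\delta_*\,\delta A_\infty(\delta)}h .
\]
The limit is strictly increasing in $\delta$ and equals $h+\kappa$ at $\delta_*$. Since $G$ is continuous in
$\delta$, we can choose $\delta=\delta_\e\to\delta_*$ with $\sqrt\e\,G=h+\kappa$. With this choice
\[
\kappa_\e:=\frac{\Phi}{\sqrt\e\,\ell}\to\kappa .
\]

\emph{Step 2: construction.} Let $\bar\eta_\e:=\min\{\e^2,\bar\eta(\delta_\e,\ell,Y)\}$, and let
$(\tilde u,\tilde v)$ be the critical point given by Theorem \ref{cell} for $\eta=\eta_\e$. Reflect $\tilde v$
evenly across all sides of $Q$. Reflect $\tilde u$ evenly across the vertical sides, and oddly about its boundary
values across the horizontal ones. We obtain a weak solution of \eqref{cEL} in $\R^2$ with $f=0$, which is smooth
by Schauder theory. The pair
\[
u_\e(x):=\sqrt\e\,\tilde u(x/\e),\qquad v_\e(x):=\tilde v(x/\e)
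\]
solves \eqref{EL}; the boundary conditions follow from the symmetries. The domain $\Omega$ consists of $2k_\e$
rescaled cells. Hence the bulk and phase-field parts of $\E_\e(u_\e,v_\e)$ equal $2/\ell$ times the corresponding
parts of $E(\tilde u,\tilde v)$.

\emph{Step 3: passage to the limit.} Since $T\le1$, the phase-field part of $E(\tilde u,\tilde v)$ is
$\ell P(V)+O(\sqrt\ell)$. By Proposition \ref{profile}, $2P(V)$ converges to $4a(1+2\tau)+O(\delta_*^2)$. This
proves (iii), and also $v_\e\to1$ in $L^2(\Omega)$. As $|E-E_0|\le1$, the bulk energy of $(u_\e,v_\e)$ is
\[
\frac{2\Phi G}\ell+o(1)=2\kappa_\e(h+\kappa)+o(1)\to2\kappa^2+2h\kappa,
\]
which is (ii). Finally, by $T\le1$ and \eqref{green},
\[
\int_{\Omega\cap\{x_2>(d+1)\e\}}|\nabla u_\e-\kappa_\e e_2|^2dx
=\frac1\ell\int_O\Big|\nabla\tilde u-\frac\Phi\ell e_y\Big|^2\le C\,\frac{\log\ell}\ell\to0 .
\]
The function $u_\e$ is odd in $x_2$ and equals $h+\kappa$ on $\{x_2=1\}$. By the maximum principle
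$|u_\e|\le h+\kappa$. Hence (i) follows.
\end{proof}

\begin{remark}
For every fixed datum $H>0$, Theorem \ref{main} applies to all $h\in(0,H)$ with $h(H-h)<\gamma_0$. Thus a single
boundary value problem has a continuum of spurious limits. For the functionals of \cite{BEZ}, the multiplicity of
$S_u$ in (iii) tends to $1+2\tanh\pi\notin\mathbb N$ as $h\kappa\to0$.
\end{remark}

\begin{remark}
For $n=3$ the functions $u_\e$ and $v_\e$ do not depend on $x_2$. After multiplication by a constant, the
anti-plane displacement $(0,u_\e,0)$ solves, together with $v_\e$, the interior equilibrium equations of the
corresponding phase-field model in isotropic linear elasticity. Limits of equilibria of that model may therefore
have cracks which are not traction free.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APR} L. Ambrosio, A. C. Ponce, R. Rodiac, Critical weak-$L^p$ differentiability of singular integrals,
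\emph{Rev. Mat. Iberoam.} 36 (2020).

\bibitem{AT90} L. Ambrosio, V. M. Tortorelli, Approximation of functionals depending on jumps by elliptic
functionals via $\Gamma$-convergence, \emph{Comm. Pure Appl. Math.} 43 (1990), 999--1036.

\bibitem{AT92} L. Ambrosio, V. M. Tortorelli, On the approximation of free discontinuity problems, \emph{Boll. Un.
Mat. Ital. B} (7) 6 (1992), 105--123.

\bibitem{BMR} J.-F. Babadjian, V. Millot, R. Rodiac, On the convergence of critical points of the
Ambrosio-Tortorelli functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024), 1367--1417.

\bibitem{BRR} J.-F. Babadjian, M. Rakovsky, R. Rodiac, Critical points of the two-dimensional Ambrosio-Tortorelli
functional with convergence of the phase-field energy, arXiv:2601.10875 (2026).

\bibitem{BHLV} M. J. Borden, T. J. R. Hughes, C. M. Landis, C. V. Verhoosel, A higher-order phase-field model for
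brittle fracture: formulation and analysis within the isogeometric analysis framework, \emph{Comput. Methods Appl.
Mech. Engrg.} 273 (2014), 100--118.

\bibitem{Bou} B. Bourdin, Numerical implementation of the variational formulation for quasi-static brittle
fracture, \emph{Interfaces Free Bound.} 9 (2007), 411--430.

\bibitem{BP} H. Brezis, A. C. Ponce, Kato's inequality when $\Delta u$ is a measure, \emph{C. R. Math. Acad. Sci.
Paris} 338 (2004), 599--604.

\bibitem{BEZ} M. Burger, T. Esposito, C. I. Zeppieri, Second-order edge-penalization in the Ambrosio-Tortorelli
functional, \emph{Multiscale Model. Simul.} 13 (2015), 1354--1389; arXiv:1504.05115.

\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in
Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{FLS} G. A. Francfort, N. Q. Le, S. Serfaty, Critical points of Ambrosio-Tortorelli converge to critical
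points of Mumford-Shah in the one-dimensional Dirichlet case, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009),
576--598.

\bibitem{FM} G. A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an energy minimization problem,
\emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer,
2001.

\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals-Cahn-Hilliard
theory, \emph{Calc. Var. Partial Differential Equations} 10 (2000), 49--84.

\bibitem{Le} N. Q. Le, Convergence results for critical points of the one-dimensional Ambrosio-Tortorelli
functional with fidelity term, \emph{Adv. Differential Equations} 15 (2010).

\bibitem{MS} D. Mumford, J. Shah, Optimal approximations by piecewise smooth functions and associated variational
problems, \emph{Comm. Pure Appl. Math.} 42 (1989), 577--685.

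\bibitem{Ne} M. Negri, $\Gamma$-convergence for high order phase field fracture: continuum and isogeometric
formulations, \emph{Comput. Methods Appl. Mech. Engrg.} 362 (2020); arXiv:1907.09814.

\bibitem{PT} L. A. Peletier, W. C. Troy, \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics},
Birkh\"auser, 2001.

\end{thebibliography}

\end{document}
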